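\documentclass[onecolumn,10pt]{IEEEtran}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\Dec}{\mathrm{Dec}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Tight Bounds on Key and Ciphertext Lengths\\ in Traitor Tracing Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bounds on traceability schemes usually assume a particular way of distributing keys and a particular tracing rule. In this paper, we consider arbitrary traitor tracing schemes built from an ideal cryptographic primitive, modeled as an oracle. Suppose that such a scheme has $K$-bit user keys and $C$-bit ciphertexts, resists $t$ traitors, and accuses each innocent user with probability at most $\xi\le 1/(50t^2)$. If the user keys are independent of the oracle, we prove that $KC^2=\Omega(t^2\log(1/\xi))$ for every oracle distribution. The previous bound, due to Tang and Zhang, was $KC^2=\widetilde\Omega(t)$ for a random oracle. We then let the keys depend arbitrarily on a random oracle on $\ell$-bit strings. If decryption makes $T$ oracle calls and $N$ bounds the other parameters, we show that either $KC^2=\widetilde\Omega(t^2/(T^4\ell))$ or the scheme can be broken with $N^{O(T)}$ queries. Both results allow decryption errors. They match constructions from fingerprinting codes, so in both settings the optimal key length for ciphertext length $t^{a+o(1)}$ is $t^{2-2a+o(1)}$, for every $0\le a\le1$.
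\end{abstract}

\section{Introduction}

Traitor tracing began in 1994 with the work of Chor, Fiat and Naor \cite{CFN}. A supplier broadcasts encrypted data to $n$ users, each of whom has a personal key. When at most $t$ of them build a pirate decoder, the supplier should be able to name one of the builders. The two main costs are the length $K$ of a personal key and the length $C$ of a ciphertext. The basic problem is to determine how large a strength $t$ they allow.

In the schemes of \cite{CFN} and of Stinson and Wei \cite{SW}, a personal key consists of $w$ out of $v$ base keys of an ordinary cipher. The supplier accuses the user who has most keys in common with the decoder. Gu and Miao \cite{GM} proved that a Stinson--Wei scheme of strength $t$ is a $t^2$-cover-free family. Hence it has more users than base keys only if $w>t^2$. The corresponding question of Blackburn, Etzion and Ng on the size of traceability codes was recently answered by Chen \cite{Chen}. These results do not tell us whether the quadratic cost is caused by the chosen combinatorial structure or by the tracing problem itself.

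Other designs do reach other parameters. Encrypting separately for each of $t$ users gives short keys and ciphertexts of length about $t$. With fingerprinting codes \cite{BS,Tardos}, Boneh and Naor \cite{BN} obtained short ciphertexts and keys of length about $t^2$. For $n=t$, Zhandry \cite{Zhandry} interpolated between the two, with ciphertexts of length about $t^a$ and keys of length about $t^{2-2a}$. All of these use a cipher as a black box, and all lie on the curve $KC^2\approx t^2$. Better parameters are known from structured assumptions such as pairings \cite{GLW} and lattices \cite{GKW}.

As far as we know, the best lower bound for arbitrary black-box designs is due to Tang and Zhang \cite{TZ}. They proved $KC^2=\widetilde\Omega(t)$ in the random oracle model, assuming that the user keys are generated without the oracle. This leaves a quadratic gap, and it does not cover keys derived by hashing or encryption.

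In this paper, we close the gap. Theorem \ref{main1} shows that
\[
KC^2=\Omega\big(t^2\log(1/\xi)\big)
\]
whenever the user keys are independent of the oracle, where $\xi\le1/(50t^2)$ bounds the probability of accusing a given innocent user. The oracle may have any distribution, the keys may be correlated in any way, and the encryption and tracing algorithms are unrestricted. Theorem \ref{main2} removes the independence assumption for a random oracle. It gives the same curve, up to a polynomial in the oracle's word length $\ell$ and in the number $T$ of oracle calls in one decryption.

The attack behind the second theorem uses $N^{O(T)}$ queries, where $N$ bounds the parameters of the scheme. This is polynomial for constant $T$, and it is far below the cost of inverting the oracle whenever $T=o(\ell/\log N)$. We do not settle the case in which the keys depend on the oracle and $T$ is larger. As is usual for black-box bounds \cite{IR}, we count the queries of a pirate and not its running time.

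We use the connection between traitor tracing and differential privacy found by Dwork, Naor, Reingold, Rothblum and Vadhan \cite{DNRRV}. Without an oracle, a bound of order $t^2$, up to logarithms, follows from that connection and the private multiplicative weights method of Hardt and Rothblum \cite{HR}. That method evaluates all $2^K$ keys, which would require exponentially many oracle queries. Our first attack runs it on a newly simulated oracle in every round. This does not work when the keys depend on the real oracle. Our second attack therefore learns privately to predict the queries that several traitors have in common, and then learns to decrypt from public broadcasts. The focus on common queries comes from Impagliazzo and Rudich \cite{IR} and Barak and Mahmoody \cite{BM}.

Section II contains the definitions and two lemmas. Section III treats keys that are independent of the oracle, and Section IV treats arbitrary keys. Section V gives the matching construction, and Section VI concludes.

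\section{Preliminaries}

Throughout, $n\ge t\ge2$, $K,C,T\ge1$ and $\eps=10^{-3}$. An \emph{oracle} is a function $H$ drawn from a publicly known distribution. Points of its domain are called \emph{cells}. The symbols $\widetilde O$ and $\widetilde\Omega$ hide polylogarithmic factors.

\begin{definition}
An \emph{$(n,K,C,T)$ scheme} consists of three algorithms with access to $H$.
\begin{enumerate}
\item The randomized \emph{setup} outputs an encryption key of any length and user keys $k_1,\ldots,k_n\in\{0,1\}^K$.
\item The randomized \emph{encryption} maps the encryption key and a bit $b$ to a ciphertext $c\in\{0,1\}^C$.
\item The deterministic \emph{decryption} maps every $(k,c)\in\{0,1\}^K\times\{0,1\}^C$ to a bit $\Dec^H(k,c)$. It makes at most $T$ queries and repeats none.
\end{enumerate}
A \emph{broadcast} is a pair $(c,b)$, where $b$ is a uniform bit and $c$ is a fresh encryption of $b$. We require $\Pr[\Dec^H(k_i,c)\ne b]\le\eps$ for every $i$, the probability being over $H$, the setup and the broadcast.
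\end{definition}

Any output of the setup that is needed for decryption counts towards $K$. Given $H$ and the setup, broadcasts are independent and identically distributed.

\begin{definition}
A \emph{$q$-pirate} receives the keys of a set $S$ of traitors and at most $q$ broadcasts, and makes at most $q$ queries. It outputs a \emph{decoder}, a stateless randomized algorithm that maps a ciphertext to a bit with at most $q$ queries. The \emph{error} of the decoder is its probability of decoding a fresh broadcast wrongly, given $H$ and the setup. The decoder is \emph{useful} if its error is at most $1/10$.

A \emph{tracer} is any randomized function of $H$, the coins of the setup and the description of the decoder. A scheme is \emph{$(t,\xi,q)$-secure} if it has a tracer such that, for every $S$ with $|S|\le t$ and every $q$-pirate,
\begin{enumerate}
\item with probability at most $1/4$, the decoder is useful and the tracer fails to name a member of $S$;
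\item each user outside $S$ is named with probability at most $\xi$.
\end{enumerate}
\end{definition}

This is a weak requirement. The tracer is unbounded, may open the decoder, and need only handle accurate decoders. Our upper bounds on $t$ therefore also hold for black-box tracing and for tracing of decoders with a small advantage.

The first lemma is a standard composition estimate from differential privacy; compare \cite{BunSteinke}.

\begin{lemma}\label{comp}
Let $\mathsf P$ and $\mathsf Q$ be two laws of a finite sequence of random choices. Suppose that the conditional laws of the next choice, given the past, coincide except at $w$ specified steps. Suppose that at those steps they have the same finite support, on which the logarithm of their ratio lies in an interval of length $\beta$. Then every event $F$ satisfies
\[
\mathsf P(F)\le\sqrt{e^{w\beta^2/4}\,\mathsf Q(F)}.
\]
\end{lemma}
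\begin{proof}
Let $X\in[a,ae^\beta]$ be the ratio at one such step. Under $\mathsf Q$ its conditional mean is $1$. Since $(X-a)(ae^\beta-X)\ge0$, its conditional second moment is at most
\[
a(1+e^\beta)-a^2e^\beta\le\cosh^2(\beta/2)\le e^{\beta^2/4}.
\]
Thus the full likelihood ratio has second moment at most $e^{w\beta^2/4}$. Apply the Cauchy--Schwarz inequality.
\end{proof}

By Jensen's inequality, the conclusion survives averaging over variables that have the same law in both experiments. The next lemma is a quantitative form of the argument in \cite{DNRRV}. We write $\Pr_S$ for probability when the pirate receives the keys of $S$.

\begin{lemma}\label{untrace}
Let a scheme be $(t,\xi,q)$-secure. Suppose that one $q$-pirate has the following properties for every $t$-set $S$.
\begin{enumerate}
\item[(a)] Given the keys of $S$, it outputs a decoder of expected error at most $1/40$.
\item[(b)] For every $i\in S$, the event $F_i$ that the tracer names $i$ satisfies
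\[
\Pr\nolimits_S[F_i]\le\frac1{4t}+\sqrt{e^\rho\Pr\nolimits_{S\setminus\{i\}}[F_i]}.
\]
\end{enumerate}
Then $16t^2e^\rho\ge\max\{1/\xi,\ n-t+1\}$.
\end{lemma}
\begin{proof}
By Markov's inequality the decoder is useful with probability at least $3/4$. So a member of $S$ is named with probability at least $1/2$. Choose $S$ and $i\in S$ uniformly. Then $\E\Pr_S[F_i]\ge1/(2t)$, and (b) with Jensen's inequality gives
\[
p:=\E\Pr\nolimits_{S\setminus\{i\}}[F_i]\ge\frac{e^{-\rho}}{16t^2}.
\]
Security gives $p\le\xi$. Given $S\setminus\{i\}$, the user $i$ is uniform among $n-t+1$ users, so also $p\le1/(n-t+1)$.
\end{proof}

\section{Upper bounds for oracle-independent keys}

We say that a scheme has \emph{oracle-independent keys} if the tuple $(k_1,\ldots,k_n)$ is independent of $H$. The encryption key may still depend on $H$.

\subsection{A known upper bound}

Tang and Zhang proved the following by means of a large deviation bound for decision forests.

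\begin{theorem}[\cite{TZ}]
A traitor tracing scheme for $t$ users in the random oracle model, which resists all coalitions and generates its user keys without the oracle, has $KC^2=\widetilde\Omega(t)$.
\end{theorem}

\subsection{A new upper bound}

\begin{theorem}\label{main1}
For every oracle distribution, a $(t,\xi,T)$-secure $(n,K,C,T)$ scheme with oracle-independent keys satisfies
\[
KC^2\ \ge\ 2\cdot10^{-8}\;t^2\,\ln\frac{\max\{1/\xi,\ n-t+1\}}{16t^2}.
\]
\end{theorem}

The pirate will make no query and use no broadcast. It outputs a single $K$-bit key for the ordinary decryption algorithm. Like the algorithm of Hardt, Ligett and McSherry \cite{HLM}, it alternates multiplicative updates with the exponential mechanism of \cite{MT}.

\begin{proof}
Put $R=5000K$, $\eta=1/25$ and $\beta=100(C+1)/t$. For a distribution $\pi$ on $\{0,1\}^K$ and an oracle $G$, define
\[
\Delta(\pi,G;c,b)=\frac1t\,\big|\{i\in S:\Dec^G(k_i,c)=b\}\big|-\Pr_{k\sim\pi}[\Dec^G(k,c)=b].
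\]
Let $\Delta^*(\pi,G)$ be its maximum over all $2^{C+1}$ pairs $(c,b)$. Starting from the uniform distribution $\pi_1$, the pirate does the following for $r=1,\ldots,R$.
\begin{enumerate}
\item It samples, internally, an independent copy $H_r$ of the oracle.
\item It chooses $(c_r,b_r)$ with probability proportional to $\exp(\beta t\,\Delta(\pi_r,H_r;c_r,b_r))$.
\item It sets $\pi_{r+1}(k)\propto\pi_r(k)e^{\eta f_r(k)}$, where $f_r(k)$ is the indicator of $\Dec^{H_r}(k,c_r)=b_r$.
\end{enumerate}
Finally it chooses $r$ uniformly from $\{1,\ldots,R\}$, draws $k\sim\pi_r$, and outputs the decoder $\Dec^H(k,\cdot)$.

We first check (a) of Lemma \ref{untrace}. Let $|S|=t$ and $\Delta_r=\Delta(\pi_r,H_r;c_r,b_r)$. By Hoeffding's lemma,
\[
\ln\pi_{r+1}(k)-\ln\pi_r(k)\ge\eta\big(f_r(k)-\E_{\pi_r}f_r\big)-\eta^2/8.
\]
Summing over $r$ and averaging over the traitors' keys, we get
\begin{equation}\label{regret}
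\frac1R\sum_{r}\Delta_r\le\frac{K\ln2}{\eta R}+\frac\eta8\le\frac1{100}.
\end{equation}
In step 2, the logarithm of the normalizing constant is at least $\beta t\Delta^*(\pi_r,H_r)$. It also equals the mean of $\beta t\Delta_r$ plus the entropy of the choice, and that entropy is at most $(C+1)\ln2$. Hence
\begin{equation}\label{select}
\E\,\Delta^*(\pi_r,H_r)\le\E\,\Delta_r+\frac1{100}.
\end{equation}
The tuple formed by the keys and $\pi_r$ is independent of $H_r$. By hypothesis it is also independent of $H$. So we may replace $H_r$ by $H$ on the left of \eqref{select}. With \eqref{regret}, this gives $\E\,\Delta^*(\pi_r,H)\le1/50$ for uniform $r$.

A real broadcast $(c,b)$ is one of the pairs in the maximum, however it depends on $H$. The expected error of the decoder is therefore at most $\eps+1/50<1/40$.

For (b), fix $H$ and the setup. Removing one key from $S$, while keeping the parameter $t$, changes each exponent in step 2 by $0$ or $\beta$. No other step uses the keys. Lemma \ref{comp} gives (b) with
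\[
\rho=R\beta^2/4\le5\cdot10^7\,KC^2/t^2,
\]
and Lemma \ref{untrace} completes the proof.
\end{proof}

In the form customary for traceability schemes, this bounds the number of users.

\begin{coro}
Under the hypotheses of Theorem \ref{main1}, for any $\xi$,
\[
n\le t-1+16t^2\exp\big(5\cdot10^7\,KC^2/t^2\big).
\]
\end{coro}

\subsection{Analysis of the new upper bound}

Theorem \ref{main1} covers every scheme that hands out random base keys of an ideal cipher. The assignment may be public or secret, and the ciphertext may combine encryption and secret sharing in any way. It also covers schemes over a generic group whose user keys consist of exponents.

For arbitrary oracles the independence assumption cannot be dropped. The pairing-based scheme of \cite{GLW}, whose keys are group elements, has $KC^2=O(t)$ up to factors in the security parameter, even when its public key is counted in $K$. The next section therefore uses properties specific to a random oracle.

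\section{Upper bounds for arbitrary keys}

In this section $H:\{0,1\}^\ell\to\{0,1\}^\ell$ is uniformly random, and the setup may use it in any way. Let $N$ be an upper bound on $t,K,C,T,\ell$ and on the numbers of queries made by the setup and by one encryption.

\subsection{A new upper bound for random oracles}

\begin{theorem}\label{main2}
There is an absolute constant $c_0$ with the following property. If an $(n,K,C,T)$ scheme in the random oracle model is $(t,\xi,N^{c_0T})$-secure with $\xi\le1/(50t^2)$, then
\[
t^2\le c_0\,KC^2\,T^4\ell\,\log^2N.
\]
\end{theorem}

We first describe the pirate and then analyze it in four lemmas. Set
\begin{gather*}
m=\frac{3C}{\eps},\qquad P_0=\frac{3K}{\eps},\qquad R=\frac{K+P_0T\ell+2}{\eps},\qquad \theta=\frac{\eps}{4mT},\\
w=(P_0+R)T,\qquad A=4tw,\qquad \beta=\frac{4\ln A}{\theta t},\qquad V=tP_0T,\\
\delta=\frac\eps6\,(2mP_0T+2)^{-T},\qquad M=\Big\lceil\frac{RV}{\delta}\ln\frac T\eps\Big\rceil.
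\end{gather*}
We may assume $\theta t\ge4$, since otherwise $t=O(CT)$ and the theorem holds.

\subsection{The pirate}

The pirate uses two procedures.

\emph{Listing.} Given sets of cells $X_i$, $i\in S$, let $\nu(x)$ be the number of them that contain $x$. Their \emph{list} contains each cell $x$ with $\nu(x)\ge1$ independently with probability
\[
\Big(1+e^{-\beta(\nu(x)-\theta t/2)}\Big)^{-1},
\]
together with its value $H(x)$. This is a noisy threshold of the kind used in \cite{KKMN}. By the choice of $\beta$,
\begin{equation}\label{tails}
\Pr[x\text{ is omitted}]\le A^{-2}\ \text{ if }\nu(x)\ge\theta t,\qquad
\Pr[x\text{ is listed}]\le A^{-1}\ \text{ if }\nu(x)=1.
\end{equation}

\emph{Probing.} An \emph{extended key} is a pair $e=(k,\tau)$, where $\tau$ is a table of cells and values. A \emph{probe} of $e$ on $c$ runs $\Dec(k,c)$. A query to a cell of $\tau$ is answered from $\tau$. For any other query $x$, a fair coin decides whether to \emph{fetch} $H(x)$ or to invent a uniform answer.

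For a set $\Gamma$ of cells, we say that $e$ \emph{reaches $x$ on $c$ within $\Gamma$} if, with probability at least $\delta$, the probe fetches $x$ and fetches no cell outside $\Gamma$. This property is determined by $H|_\Gamma$. Once $H|_\Gamma$ is known, it can be decided for all extended keys without further queries.

The pirate chooses $P\in\{0,\ldots,P_0-1\}$ and $r^*\in\{1,\ldots,R\}$ uniformly and independently. It then works in three phases.

\emph{Phase 1.} It takes $P$ broadcast ciphertexts $c_1,\ldots,c_P$ and decrypts them with every traitor's key. Let $X_i$ be the set of cells queried with $k_i$, and let $\Lambda_0$ be the list of these sets.

Let $\mathcal E$ consist of all pairs $(k,\tau)$ in which $\tau$ records the queries and answers of decrypting $c_1,\ldots,c_P$ with $k$ under some oracle. The table is determined by $k$ and the sequence of answers, so
\[
|\mathcal E|\le2^{K+P_0T\ell}.
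\]
The set $\mathcal E$ depends only on the ciphertexts, and it contains $e_i=(k_i,H|_{X_i})$ for each $i\in S$. Give every member of $\mathcal E$ weight $1$.

\emph{Phase 2.} Let $\pi_r$ denote the normalized weights at the start of round $r$. In rounds $r=1,\ldots,r^*-1$, the pirate does the following.
\begin{enumerate}
\item It decrypts a new broadcast ciphertext $c'_r$ with every traitor's key. It forms the list $\Lambda_r$ of the resulting query sets and puts $\Gamma_r=\Lambda_0\cup\Lambda_r$. Note that $|\Gamma_r|\le V$.
\item It calls a cell $x$ \emph{expected} if
\[
\pi_r\{e: e\text{ reaches }x\text{ on }c'_r\text{ within }\Gamma_r\}\ge\frac1{RV}.
\]
\item It doubles the weight of every $e$ that reaches an unexpected cell on $c'_r$ within $\Gamma_r$.
\end{enumerate}
For a ciphertext $c$, let $L(c)$ be the random set of cells fetched by $M$ independent probes on $c$, each with an independent $e\sim\pi_{r^*}$.

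\emph{Phase 3.} Let $z=N+(P_0+R)(N+tT)$. A \emph{predictor} $h$ consists of $t$ strings of $K$ bits and a table of at most $z$ cells and values. Given $c$ and $H|_{L(c)}$, consider decrypting $c$ with a uniformly chosen one of these strings. Queries are answered from the table if possible, otherwise from $H|_{L(c)}$ if possible, and otherwise uniformly at random. The output of $h$ is the more probable result, with ties resolved to $0$. Computing it requires no query outside $L(c)$.

The set $\mathcal H$ of predictors has size at most $2^{tK+(2\ell+1)z}$. The pirate takes $R'=\lceil2\eps^{-2}\ln(2|\mathcal H|)\rceil$ new broadcasts $(c,b)$ and computes $L(c)$ for each. It selects a predictor $\hat h$ with the fewest errors on them. Its decoder, on input $c$, computes $L(c)$ and returns the output of $\hat h$.

The pirate uses $N^{O(1)}$ broadcasts, and both it and the decoder make $N^{O(T)}$ queries. The traitors' keys affect the decoder only through the lists.

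\subsection{Finding the common queries}

Let $|S|=t$. For the analysis, draw $i_1,\ldots,i_m$ independently and uniformly from $S$, and call $i_j$ the $j$th \emph{member}.

Suppose that the members decrypt ciphertexts $c_1,\ldots,c_{P_0}$. Run $(p,j)$ is the decryption of $c_p$ by member $j$, and the runs are ordered lexicographically. A cell queried in run $(p,j)$ is
\begin{itemize}
\item \emph{own} if it was queried in a run $(p',j)$ with $p'<p$;
\item \emph{foreign} if it is not own but was queried in an earlier run;
\item \emph{new} otherwise.
\end{itemize}
The \emph{route} of a run is the sequence of its foreign cells, with their positions among its queries.

Keep the key, the ciphertext and the earlier runs fixed, and repeat the run with uniform answers at all cells not queried in earlier runs. This defines a distribution on routes. We call the run \emph{unlikely} if its actual route has probability less than $2^T\delta$ in this distribution. The following lemma controls the dependence of the keys on the oracle.

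\begin{lemma}\label{likely}
For the real keys and $P_0$ broadcast ciphertexts, the expected number of unlikely runs is at most $\eps mP_0$.
\end{lemma}
\begin{proof}
First take arbitrary fixed strings as the $m$ keys and the $P_0$ ciphertexts, and let $U$ be the number of unlikely runs. Given the earlier runs, the unqueried values of $H$ are independent and uniform. So the distribution just defined is the true conditional law of the next route. There are at most $(mP_0T+1)^T$ possible routes. Hence each run is unlikely with conditional probability at most $\eps/6$, and
\[
\E\,e^{U}\le(1+\eps/3)^{mP_0}\le e^{\eps mP_0/3}.
\]
There are $2^{mK+P_0C}$ choices of the strings. By Jensen's inequality, the maximum of $U$ over these choices satisfies
\[
\E\max U\le\ln\sum\E\,e^U\le mK+P_0C+\eps mP_0/3=\eps mP_0.
\]
The real keys and ciphertexts are one of the choices.
\end{proof}

\begin{lemma}\label{double}
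If Phase 2 is continued for $R$ rounds, then the weight of each $e\in\mathcal E$ is doubled at most $\eps R$ times.
\end{lemma}
\begin{proof}
In round $r$, only cells of $\Gamma_r$ can be reached. The extended keys that are doubled therefore have $\pi_r$-measure at most $V/(RV)=1/R$. So the final total weight is at most $(1+1/R)^R|\mathcal E|<4|\mathcal E|$. A single weight is thus doubled at most $K+P_0T\ell+2=\eps R$ times.
\end{proof}

Let $Z$ be the set of all cells queried up to the end of Phase 2, by the setup, by the encryptions used so far, or by the pirate. Then $|Z|\le z$ and $X_i\subseteq Z$ for each $i\in S$. When the members decrypt a ciphertext $c$, we say that member $j$ \emph{collides} if it queries a cell outside $Z\cup L(c)$ that some member $j'<j$ also queries on $c$.

\begin{lemma}\label{collide}
For a fresh broadcast $(c,b)$ and uniform $j\in\{1,\ldots,m\}$, member $j$ collides with probability at most $4\eps$.
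\end{lemma}
\begin{proof}
Broadcasts are conditionally independent and identically distributed. So we may regard $c$ as $c_{P+1}$ when applying Lemma \ref{likely}, and as $c'_{r^*}$ when applying Lemma \ref{double}. For the analysis only, perform round $r^*$ of Phase 2 on $c$, and write $\Gamma=\Gamma_{r^*}$. Let $Y$ be the set of foreign cells of run $(P+1,j)$, so that $|Y|\le T$. A cell that causes a collision lies in $Y$. It therefore suffices to show that $Y\subseteq L(c)$ outside four events, each of probability at most $\eps$.

(i) \emph{Run $(P+1,j)$ is unlikely.} The run is chosen uniformly, so this has probability at most $\eps$ by Lemma \ref{likely}.

(ii) \emph{$Y\not\subseteq\Gamma$.} Fix $H$, the setup, the ciphertexts, $j$ and $i_j$, and let $x$ be a cell that member $j$ queries on $c$. If $x$ is foreign, then another member queried it either in Phase 1 or on $c$.

Consider Phase 1. If fewer than $\theta t$ traitors queried $x$ there, then another member did so with probability at most $m\theta$. Otherwise $x\notin\Lambda_0$ with probability at most $A^{-2}$, by \eqref{tails}. The same argument applies to $c$ and $\Lambda_{r^*}$. So (ii) has probability at most $2T(m\theta+A^{-2})\le\eps$.

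Suppose that neither (i) nor (ii) occurs, and consider a probe of $e_{i_j}$ on $c$. Its table consists exactly of the own cells of member $j$. Toss its coins in advance, one for each query position. With probability $2^{-T}$ they ask for a fetch precisely at the positions of the actual route. In that case, every sequence of uniform answers that produces this route in the definition of an unlikely run produces the same execution in the probe. These sequences have probability at least $2^T\delta$. Thus, with probability at least $\delta$, the probe fetches exactly $Y$. Hence $e_{i_j}$ reaches every cell of $Y$ on $c$ within $\Gamma$.

(iii) \emph{The weight of $e_{i_j}$ is doubled in round $r^*$.} This has probability at most $\eps$ by Lemma \ref{double}. If none of (i)--(iii) occurs, then every cell of $Y$ is expected.

(iv) \emph{An expected cell of $Y$ is missing from $L(c)$.} Each of the $M$ probes fetches a given expected cell with probability at least $\delta/(RV)$. So this event has probability at most $Te^{-M\delta/(RV)}\le\eps$.
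\end{proof}

\subsection{From common queries to a decoder}

A ciphertext of $C$ bits cannot coordinate many more than $C$ users who read disjoint parts of the oracle. The next lemma makes this precise. It plays the role of the large deviation bound in \cite{TZ}.

\begin{lemma}\label{decode}
The expected error of the decoder is at most $22\eps$.
\end{lemma}
\begin{proof}
Let $h^*\in\mathcal H$ consist of the traitors' keys and the table $H|_Z$. We first bound its error. Condition on $H|_Z$ and on all coins used up to the end of Phase 2. This fixes $h^*$ and $\pi_{r^*}$, and leaves $H$ uniform outside $Z$.

Fix an arbitrary string $c\in\{0,1\}^C$. Compute $L(c)$, and let $\hat b$ be the output of $h^*$. Then draw the members one at a time and let each decrypt $c$. Say that a member \emph{dissents} if it does not collide and outputs $1-\hat b$.

Given everything exposed before member $j$, the oracle is uniform outside $Z$, $L(c)$ and the queries of the earlier members. We can therefore couple the run of member $j$ with the random decryption that defines $\hat b$, so that the two agree unless the member collides. That random decryption outputs $1-\hat b$ with probability at most $1/2$. So each member dissents with conditional probability at most $1/2$.

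By the Azuma--Hoeffding inequality, at least $3m/4$ members dissent with probability at most $e^{-m/8}$. Use the same members and the same probing coins for all $c$. The probability that this happens for some $c$ is then at most $2^Ce^{-m/8}\le\eps$.

Now let $(c,b)$ be a fresh broadcast. If $\hat b\ne b$, then every member dissents, collides or decrypts wrongly. By correctness and Lemma \ref{collide}, the expected number of members that collide or decrypt wrongly is at most $5\eps m$. This number exceeds $m/4$ with probability at most $20\eps$. Hence $h^*$ has expected error at most $21\eps$.

Finally, fix all of $H$ as well. The examples in Phase 3 are then independent and identically distributed. By Hoeffding's maximal inequality, the largest deviation over $\mathcal H$ between empirical and true error has mean at most
\[
\sqrt{\ln(2|\mathcal H|)/(2R')}\le\eps/2.
\]
So the expected error of $\hat h$ exceeds that of $h^*$ by at most $\eps$.
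\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Lemma \ref{decode} gives (a) of Lemma \ref{untrace}, since $22\eps<1/40$.

For (b), fix $H$, the setup, all broadcasts, $P$ and $r^*$. Compare the pirate on $S$ with the pirate on $S\setminus\{i\}$, using the same parameters. The decoder is the same randomized function of the lists in both cases. The lists are made by independent decisions, of which at most $w$ involve a query of user $i$.

Consider first the decisions to which $i$ is the only contributor. By \eqref{tails}, the probability that any of them lists its cell is at most $w/A=1/(4t)$. At this cost we may suppress them, as happens when $i$ is absent. In each of the remaining decisions that involve $i$, its presence multiplies the odds of listing by $e^\beta$. Lemma \ref{comp} now gives (b) with $\rho=w\beta^2/4$.

For large enough $c_0$ our pirate is an $N^{c_0T}$-pirate. So Lemma \ref{untrace} yields $\rho\ge\ln(50/16)>1$, that is,
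\[
t^2<4w\,\theta^{-2}\ln^2A.
\]
Since $w=O(KT^2\ell)$, $\theta^{-1}=O(CT)$ and $\ln A=O(\log N)$, the theorem follows.
\end{proof}

\section{Lower bounds}

The construction in this section is not new. It is the scheme of Boneh and Naor \cite{BN}, applied to groups of users as in Zhandry \cite{Zhandry}. We verify that it meets our definitions with a small $T$. For brevity our tracer observes the queries of the decoder; those papers give black-box tracers. We need the robust fingerprinting codes of Bun, Ullman and Vadhan.

\begin{theorem}[\cite{BUV}]\label{fpc}
For every $u$ and $0<\xi'<1$, there is a random binary code with $u$ codewords of length $v=\widetilde O(u^2\log(1/\xi'))$, and a tracing algorithm, with the following property. Let any coalition compute a word $y$ from its own codewords. Call $y$ \emph{feasible} if at all but at most $v/75$ positions it agrees with some codeword of the coalition. Then the probability that $y$ is feasible and nobody is accused is at most $\xi'$. The probability that a user outside the coalition is accused is also at most $\xi'$.
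\end{theorem}

\begin{theorem}\label{construct}
Let $1\le s\le t$, $\xi\le1/(50t^2)$ and $\lambda\ge c_1\log(qt/\xi)$, where $c_1$ is a large absolute constant. With a random oracle on $2\lambda$-bit strings, there is a $(t,\xi,q)$-secure scheme for $t$ users with oracle-independent keys and
\[
K=\widetilde O\big(\lambda(t/s)^2\log(1/\xi)\big),\qquad C=O\big(\lambda s\log(2s)\big),\qquad T=O\big(\log(2s)\big).
\]
\end{theorem}
\begin{proof}
Divide the users into $s$ groups of size at most $\lceil t/s\rceil$. Give each group an independent code of length $v$ from Theorem \ref{fpc}, with $\xi'=\xi/2$. Choose a uniform $\lambda$-bit base key $\kappa_{g,j,a}$ for each group $g$, position $j$ and bit $a$. A user of group $g$ with codeword $x$ stores $g$, $x$ and the keys $\kappa_{g,j,x_j}$.

Let $d=\lceil75\ln(100s)\rceil$. To encrypt $b$, split it, independently for each group $g$, into $d$ random shares with sum $b$ modulo $2$. For each share choose a uniform position $j$ and a uniform $\lambda$-bit nonce $r$. Send $j$, $r$, and the share masked by the first bit of $H(\kappa_{g,j,a},r)$ for each $a\in\{0,1\}$. A user decrypts with at most $d$ queries.

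The tracer runs the decoder on $J$ fresh broadcasts, where $J$ is uniform in $\{0,\ldots,400sv-1\}$. A base key is \emph{exposed} if it begins a query in these runs. A position is \emph{covered} if one of its two keys is exposed. The tracer takes the first group, if any, with at most $v/75$ uncovered positions. It forms a word with an exposed symbol at each covered position and $0$ elsewhere, and applies the tracing algorithm of that group's code.

Except with probability $\mathrm{poly}(q,t,v)2^{-\lambda}\le\xi/2$, the base keys are distinct, every nonce is new when it is chosen, and no query of the pirate or decoder begins with a base key that the traitors lack. Up to this error, the masks under those keys are independent uniform bits. The word can then be generated from the traitors' codewords alone, and it is feasible. So each innocent user is named with probability at most $\xi$. The probability that a group is found but no traitor is named is at most $(s+1)\xi\le0.02$.

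Let $F$ be the event that no group is found, and let $\alpha$ be the error of the decoder. Run it on two further broadcasts, and record its successes as signs $Y_1,Y_2\in\{\pm1\}$. Then
\[
\E[1_FY_1Y_2]=\E[1_F(1-2\alpha)^2].
\]
At most $2sv$ runs can use a base key for the first time. So the two further runs use an unexposed key with probability at most $0.01$. Up to an error of $0.01+\xi/2$, we may therefore replace their masks under unexposed keys by independent bits.

On $F$, every group has a share at an uncovered position in the last broadcast, except with probability $se^{-d/75}\le0.01$. When it does, the modified ciphertext is independent of its plaintext, and $Y_2$ has conditional mean $0$. Hence $\E[1_F(1-2\alpha)^2]\le0.05$. So the probability that $F$ occurs and the decoder is useful is at most $0.05/0.64<0.08$. The total failure probability is below $1/4$.
\end{proof}

Take $s=\lceil t^a\rceil$, $\xi=t^{-3}$ and $\lambda=\lceil\log^3t\rceil$. Theorems \ref{main1}, \ref{main2} and \ref{construct} then determine the trade-off.

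\begin{coro}
Fix $0\le a\le1$, let $n=t\to\infty$, and put $\xi=t^{-3}$. For ciphertext length $t^{a+o(1)}$, the least possible key length is $t^{2-2a+o(1)}$ in each of the following classes:
\begin{enumerate}
\item schemes with oracle-independent keys and polynomially many queries, relative to any oracle, that are secure against pirates with polynomially many queries;
\item schemes with arbitrary keys in the random oracle model, with $N=t^{O(1)}$ and $T,\ell=t^{o(1)}$, that are $(t,\xi,N^{c_0T})$-secure.
\end{enumerate}
\end{coro}

\section{Conclusions}

We have shown that the quadratic cost familiar from traceability schemes and fingerprinting codes does not come from their combinatorial form. The relation $KC^2\gtrsim t^2$ holds for every scheme whose user keys are independent of the underlying ideal primitive. It also holds for arbitrary keys in the random oracle model when decryption makes few oracle calls. In both settings the known constructions have the optimal exponent at every ciphertext length.

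It remains open whether the $N^{O(T)}$ queries in Theorem \ref{main2} can be replaced by $N^{O(1)}$. The exponent comes from guessing the whole route of a run. A positive answer would extend the bound to schemes that both derive their keys from the oracle and call it many times during decryption.

\end{document}
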